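\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A Sharp Law for the Atmosphere of Self-Avoiding Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A self-avoiding walk on $\mathbb Z^d$ has \emph{atmosphere} $a$ if exactly $a$
neighbours of its last site are unoccupied. Owczarek and Prellberg proved that
each possible value is taken by a non-vanishing fraction of long walks, but
their proof does not estimate this fraction. We determine it up to a factor
$e^{O(1/d)}$, uniformly in the length and in $a$. In particular, as
$d\to\infty$ the fraction of long walks that are \emph{trapped} is asymptotic
to $e^2\sqrt{2\pi\sigma}\,(e\sigma)^{-\sigma}$, where $\sigma=2d-1$. The same
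holds for the fraction that cannot be continued for ever. In dimensions $2$, $3$
and $4$, where convergence remains open, we prove that the mean atmosphere of
long walks is within $0.89\%$, $0.41\%$ and $0.07\%$ of the connective constant.
\end{abstract}

\newpage

Let $\omega=(\omega_0,\ldots,\omega_n)$ be a nearest-neighbour self-avoiding
walk on $\mathbb Z^d$, with $d\geq2$, $n\geq1$ and $\omega_0=0$. Put $q=2d$ and
$\sigma=q-1$. The \emph{atmosphere} of $\omega$ is the number of neighbours of
$\omega_n$ that $\omega$ does not visit, so it lies between $0$ and $\sigma$.
Walks with atmosphere zero are \emph{trapped}.

Write $c_n$ for the number of $n$-step walks, $\mu=\lim c_n^{1/n}$ for the
connective constant, and $p_n^{(a)}$ for the fraction of $n$-step walks whose
atmosphere is $a$. Rechnitzer and Janse van Rensburg \cite{rechnitzer2002} used
the mean
\begin{equation}
\langle a\rangle_n=\sum_a a\,p_n^{(a)}=\frac{c_{n+1}}{c_n}
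\end{equation}
to estimate $\mu$. For the full distribution, Owczarek and Prellberg
\cite{owczarek2008} deduced from the end-pattern theorem of Madras
\cite{madras1988,madras1993} that
\begin{equation}
0<\liminf_{n\to\infty}p_n^{(a)}\leq\limsup_{n\to\infty}p_n^{(a)}<1
\qquad(0\leq a\leq\sigma)\;.
\label{op}
\end{equation}
On the basis of square-lattice simulations they conjectured that $p_n^{(a)}$
converges.

For $d\geq5$ the lace expansion gives convergence of the law of the end of the
walk \cite{lawler1989,hara1992}; see \cite{markering2024} for the two-sided
version. For $d\leq4$ even the convergence of $\langle a\rangle_n$ is open.
Kesten \cite{kesten1963} proved that
\begin{equation}
c_{n+2}/c_n\to\mu^2\;,
\label{kesten}
\end{equation}
and Lu \cite{lu2026} recently improved the error in (\ref{kesten}) to
$n^{-1/2+o(1)}$ on $\mathbb Z^2$, leaving the one-step ratio open. Grimmett,
Holroyd and Peres \cite{grimmett2014} showed that the walks that can be continued
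for ever also have growth rate $\mu$. None of these results says \emph{how many}
walks have a given atmosphere.

Here we replace (\ref{op}) by a formula that holds for all $d$, $a$ and $n$
(Theorem~\ref{main}). It implies (\ref{op}), and its relative error tends to zero
as $d\to\infty$, even for probabilities as small as $d^{-2d}$. In high
dimensions the formula also governs atmospheres that look arbitrarily far ahead
(Theorem~\ref{ahead}). In a fixed low dimension it adds nothing to (\ref{op}), so
there we give a separate result, a narrow explicit window for
$\langle a\rangle_n$ (Theorem~\ref{mean}). We do not prove the convergence
conjecture for $d\leq4$.

\paragraph{Theory}
A walk loses atmosphere by visiting the neighbours of its endpoint. The cheapest
way to do so is to pass from one neighbour to the next in two steps, which is
impossible if the two are opposite. A passage of four steps is less likely by a
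factor of about $3/q$. Since there can be of order $q$ passages, both effects
change the answer by a constant factor. We shall prove that nothing else does.

Throughout, $C$ and the constants implied by $O(\cdot)$ are absolute: they do not
depend on $d$, $a$ or $n$. The value of $C$ may change from line to line.

\begin{theorem}
\label{main}
Let $d\geq2$ and $0\leq a\leq\sigma$, and put
$$k=q-a\;,\qquad t=\frac kq\;,\qquad
M_k=\frac{\sigma!}{a!\,\sigma^{2(k-1)}}\;.$$
Then $p_n^{(a)}=0$ for $n<2k-1$, and for all $n\geq2k-1$
\begin{equation}
p_n^{(a)}=e^{O(1/d)}\,M_k\,e^{-t}\sum_{j=0}^{J}\frac{(3t)^j}{j!}\;,
\qquad J=\left\lfloor\frac{n+1}2\right\rfloor-k\;.
\label{law}
\end{equation}
\end{theorem}

Thus the lower and upper limits of $p_n^{(a)}$ are both $M_ke^{2t+O(1/d)}$. For
trapped walks Stirling's formula gives, for all $n\geq4d-1$,
\begin{equation}
p_n^{(0)}=e^{2+O(1/d)}\sqrt{2\pi\sigma}\,(e\sigma)^{-\sigma}\;
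\mathrm{Prob}\bigl(2X\leq n-4d+1\bigr)\;,
\label{trapped}
\end{equation}
where $X$ is a Poisson variable of mean $3$. In high dimensions, therefore, the
trapped fraction comes close to its limit a bounded number of steps after
trapping first becomes possible.

In the proofs of Theorems \ref{main} and \ref{ahead} we reverse the walk and read
the atmosphere at the origin. Let $N=\{\pm e_1,\ldots,\pm e_d\}$, and let $|x|$
be the $\ell^1$ norm. A walk has atmosphere $q-k$ when it visits exactly $k$
sites of $N$.

\begin{definition}
A \emph{link} is a self-avoiding walk between two distinct sites of $N$ that has
no interior site in $N\cup\{0\}$. It is \emph{short} if it has at most four
steps, and \emph{long} otherwise. The \emph{head} of a walk is its part up to the
last visit to $N$.
\end{definition}

If the walk visits $u_1,\ldots,u_k\in N$ in this order, its head is the step from
$0$ to $u_1$ followed by $k-1$ links. Links have even length, so the head has at
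least $2k-1$ steps.

Let $c_n(x)$ count the $n$-step walks ending at $x$, and put $z=1/\mu$. Since
$d\leq\mu\leq q$, we have $1\leq qz\leq2$. Define
$$G_y(x)=\sum_{m\geq0}c_m(x)y^m\;,\qquad G=G_z\;,\qquad
H_l(x)=\sum_{m\geq l}c_m(x)z^m\;,$$
and $\chi(y)=\sum_xG_y(x)$. Let $D$ be the uniform distribution on $N$, with
Fourier transform $\hat D(\kappa)=d^{-1}\sum_i\cos\kappa_i$. We use the following
form of the lace expansion bounds. It is contained in the infrared bound, the
bubble bound and the susceptibility inequality of \cite[Section 1.3]{hhs2008}.

\begin{proposition}
\label{lace}
There is a $d_0\geq7$ such that, for $d\geq d_0$ and $z/2\leq y<z$,
$$|\hat G_y(\kappa)|\leq\frac{C}{1-\hat D(\kappa)}\;,\qquad
\chi(y)\leq\frac{Cz}{z-y}\;.$$
\end{proposition}

The difficulty is that a head may have $q-1$ links, so errors accumulate. We need
the weight of a typical link with relative error $O(q^{-2})$. The next lemma
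provides this by standard diagrammatic estimates. For walks of few steps we use
\begin{equation}
c_l(x)z^l\leq Cq^{-(l+|x|)/2}\qquad(l\leq5)\;.
\label{few}
\end{equation}
This holds because such a walk consists, in some order, of $|x|$ prescribed steps
and $(l-|x|)/2$ pairs of opposite steps.

\begin{lemma}
\label{estimates}
For $d\geq d_0$, with $d_0$ increased if necessary, the following hold.
\begin{enumerate}
\item[(i)] $c_{n-m}\leq Cz^mc_n$ for $0\leq m\leq n$.
\item[(ii)] $G(x)\leq Cq^{-1}$ if $|x|=1$, and $G(x)\leq Cq^{-2}$ if $|x|\geq2$.
\item[(iii)] $\sum_{x\in\Pi}H_6(x)\leq Cq^{-3}$ for each plane $\Pi$ spanned by
two coordinate axes, and $H_6(e_1-e_2)\leq Cq^{-4}$.
\item[(iv)] For $1\leq m\leq4q$ and $n\geq m$, both $z^m$ and $c_{n-m}/c_n$ equal
$\sigma^{-m}(1+O(1/q))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) we follow Hutchcroft \cite[Lemma 3.4]{hutchcroft2019}.
Submultiplicativity gives
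$(c_ny^n)^{1/2}\leq(c_my^m+c_{n-m}y^{n-m})/2$. Averaging over $0\leq m\leq n$
yields $c_ny^n\leq(\chi(y)/(n+1))^2$. With $y=nz/(n+1)$, Proposition~\ref{lace}
gives $c_n\leq C\mu^n$. Since also $c_n\geq\mu^n$, (i) follows.

Next we show that, for $l\in\{4,6,8\}$ and every $x$,
\begin{equation}
\sum_{w\in x+\Pi}(D^{*l}*G)(w)\leq Cq^{-l/2}\;.
\label{plane}
\end{equation}
Take $\Pi$ to be spanned by $e_1$ and $e_2$, and first replace $G$ by $G_y$. By
Fourier inversion and Proposition~\ref{lace}, the sum is at most
$C\,\mathbb E[\hat D^l/(1-\hat D)]$. Here $\kappa_1=\kappa_2=0$, and the other
$\kappa_i$ are independent and uniform on $[-\pi,\pi]$. The variables
$\cos\kappa_i$, $i\geq3$, are bounded and centred, so
$\mathbb E\hat D^{2l}\leq Cq^{-l}$. Also, $1-\hat D$ is $(d-2)/d$ times the
average of $\frac15\sum_{i\in I}(1-\cos\kappa_i)$ over the five-element sets
$I\subset\{3,\ldots,d\}$. As $|\kappa|^{-4}$ is locally integrable in five
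dimensions, Jensen's inequality gives $\mathbb E(1-\hat D)^{-2}\leq C$. The
Cauchy--Schwarz inequality and the limit $y\uparrow z$ now give (\ref{plane}).

Ignoring self-avoidance for the first $l$ steps shows that
$H_l\leq(qz)^lD^{*l}*G$. Hence $H_4(x)\leq Cq^{-2}$, which with (\ref{few})
proves (ii). The case $l=6$ proves the first claim of (iii). For the second,
$H_6$ is constant on the sites $\pm e_i\pm e_j$, $i\neq j$, and these have total
$D^{*2}$-mass $1-2/q$. Therefore
$$(1-2/q)\,H_6(e_1-e_2)\leq(D^{*2}*H_6)(0)\leq C(D^{*8}*G)(0)\leq Cq^{-4}\;.$$

Finally, for $n\geq1$ the difference $\sigma c_n-c_{n+1}$ counts $n$-step walks
together with a further, non-reversing step to an occupied site. Cutting the walk
at that site and using (i) and (\ref{few}), we obtain
$$0\leq\sigma c_n-c_{n+1}\leq q\sum_{m=3}^nc_m(e_1)c_{n-m}
\leq Cq\,c_nH_3(e_1)\leq Cc_n/q\;.$$
So $c_{n+1}/c_n$, and hence also $\mu$, equals $\sigma(1+O(q^{-2}))$. Together
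with $c_1/c_0=q$ this proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have seen that $p_n^{(a)}=0$ for $n<2k-1$, so let $n\geq2k-1$. Suppose first
that $d\geq d_0$. Let $U_k$ be the set of sequences $(u_1,\ldots,u_k)$ of
distinct sites of $N$. Then
\begin{equation}
|U_k|\,\sigma^{-(2k-1)}=(q/\sigma)M_k\;.
\label{sequences}
\end{equation}

\emph{Step 1: the short links.}
The interior sites of a two-step link have norm $2$, and those of a four-step
link have norms $2,3,2$. It follows that no short link joins $u$ to $-u$. If
$v\neq\pm u$, there is one two-step link from $u$ to $v$, through the
\emph{corner} $u+v$. A four-step link has middle site $u+v+w$, with
$w\in N\setminus\{-u,-v\}$. For each of the $q-4$ choices $w\neq u,v$, its first
and third interior sites are one of the pairs
$$(u+w,\,v+w)\;,\qquad(u+v,\,v+w)\;,\qquad(u+w,\,u+v)\;.$$
The choices $w=u$ and $w=v$ give one link each. There are thus $3q-10$ four-step
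links, and any site other than $u+v$ is interior to at most three of them.

\emph{Step 2: long links are negligible.}
Give an $m$-step link the weight $z^m$. By Lemma~\ref{estimates}(iii), the long
links from $u$ to $v$ have total weight $O(q^{-4})$ if $v\neq-u$, and $O(q^{-3})$
if $v=-u$. In both cases the total weight of all links from $u$ to $v$ is at most
$z^2(1+C/q)$.

By Lemma~\ref{estimates}(i), a given $m$-step head belongs to a fraction at most
$Cz^m$ of the walks. For fixed $i$, a fraction $1/\sigma$ of $U_k$ has
$u_{i+1}=-u_i$. The fraction of walks that have atmosphere $a$ and a long $i$th
link is therefore at most
$$C\,|U_k|\,z\,\bigl[z^2(1+C/q)\bigr]^{k-2}
\bigl(q^{-4}+q^{-3}/\sigma\bigr)\leq CM_k/q^2\;.$$
Summing over $i$, heads with a long link contribute $O(M_k/q)$ to $p_n^{(a)}$.

\emph{Step 3: the admissible sequences.}
If all links are short, then $u_{i+1}\neq-u_i$ for every $i$. Call such a
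sequence \emph{admissible}, and let $f$ be the admissible fraction of $U_k$. The
events $u_{i+1}=-u_i$ are incompatible for consecutive $i$, so
inclusion--exclusion gives $f=\sum_{r\geq0}(-1)^rT_r/r!$. Here $T_r=0$ for
$2r>k$, and otherwise
$$T_r=\frac{r!\binom{k-r}{r}}{(q-1)(q-3)\cdots(q-2r+1)}
=\prod_{i=1}^r\frac{k-r-i+1}{q-2i+1}\;.$$
Every factor lies in $[0,1]$. We claim that $|T_r-t^r|\leq4r^2/q$. If $2r>k$ this
follows from $t<2r/q$, and if $r>q/4$ it is trivial. Otherwise the $i$th factor
differs from $t$ by
$$\frac{|t(2i-1)-(r+i-1)|}{q-2i+1}\leq\frac{4r}{q}\;,$$
which proves the claim. Summing over $r$,
\begin{equation}
f=e^{-t}+O(1/q)\;.
\label{admissible}
\end{equation}

\emph{Step 4: counting the heads.}
Fix an admissible sequence, and let $h_j$ count its heads with $j$ four-step
links and $k-1-j$ two-step links. These have $m=2k-1+2j\leq4q$ steps, and
$m\leq n$ exactly when $j\leq J$. We have
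\begin{equation}
\binom{k-1}{j}(3q-9j-7)_+^j\leq h_j\leq\binom{k-1}{j}(3q)^j\;.
\label{heads}
\end{equation}
The upper bound follows from Step 1. For the lower bound, note that the corners
$u_i+u_{i+1}$ are distinct. Choose the positions of the four-step links, and then
the links themselves one at a time. Require the link at position $i$ to avoid the
corners of all other positions, and the interior sites of the four-step links
already chosen. Only the corners of positions $i\pm1$ can lie on it. So at most
$2+3(j-1)$ sites matter, and none of them is $u_i+u_{i+1}$. By Step 1, at least
$3q-10-3(3j-1)$ choices remain, and every resulting head is self-avoiding.

\emph{Step 5: completing a head.}
Take one of these heads. The rest of the walk is an $(n-m)$-step self-avoiding
walk from $u_k$ that avoids the set $F$ of all other sites of the head and of
$N$. By Lemma~\ref{estimates}(i), at most $Cc_{n-m}G(x-u_k)$ walks from $u_k$
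visit a given site $x$. The set $F$ has at most $5q$ sites. At most $2+2j$ of
them are adjacent to $u_k$: the origin, the last corner, and two sites of each
four-step link. By Lemma~\ref{estimates}(ii), the number of completions is
therefore between $c_{n-m}(1-C(1+j)/q)$ and $c_{n-m}$.

\emph{Step 6: summation.}
By Step 5 and Lemma~\ref{estimates}(iv), the heads counted by $h_j$ contribute
$\sigma^{-(2k-1)}w_j\,(1+O(1/q))$ to $p_n^{(a)}$, where
$$\bigl(1-C(1+j)/q\bigr)h_j\sigma^{-2j}\leq w_j\leq h_j\sigma^{-2j}\;.$$
After multiplication by $\sigma^{-2j}$, each bound in (\ref{heads}) is $3^j/j!$
times a product of $j$ numbers. These numbers lie in $[0,2]$ and are within
$O(j/q)$ of $t$. This remains true for $j\geq k$, when $h_j=0$, because the
binomial coefficient equals $\prod_{i=1}^j(k-i)_+/j!$. Hence
$$\left|w_j-\frac{(3t)^j}{j!}\right|\leq\frac Cq\,\frac{(1+j)^2\,6^j}{j!}\;,$$
and the right-hand side has sum $O(1/q)$ over all $j$. Now sum over $j\leq J$ and
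over the admissible sequences. With (\ref{sequences}), (\ref{admissible}) and
Step 2 we find
$$p_n^{(a)}=M_k\Bigl(e^{-t}\sum_{j=0}^J\frac{(3t)^j}{j!}+O(1/q)\Bigr)\;.$$
The main term in the bracket is at least $1/e$. This proves (\ref{law}) for
$d\geq d_0$, after a further increase of $d_0$ if necessary.

Only finitely many pairs $(d,a)$ remain, and for these it suffices to show that
$\inf_{n\geq2k-1}p_n^{(a)}>0$. Visit the first $k$ of the sites
$e_1,\ldots,e_d,-e_1,\ldots,-e_d$ by two-step links, and then move straight away
from the origin. This shows that $p_n^{(a)}>0$ for every $n\geq2k-1$, and
(\ref{op}) completes the proof.
\end{proof}

A walk with free neighbours may still be enclosed in a finite pocket, so it is
natural to look further ahead. For $1\leq m\leq\infty$, let $a_m(\omega)$ be the
number of neighbours of the endpoint at which some $m$-step self-avoiding
continuation of $\omega$ begins. Thus $a_1$ is the atmosphere, and $a_\infty=0$
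means that $\omega$ cannot be continued for ever. Let $a_*(\omega)$ be the number
of the $q$ lattice half-lines from the endpoint that contain no other site of
$\omega$. These are the directions open to a prudent walk. Clearly
$a_*\leq a_m\leq a_1$.

\begin{theorem}
\label{ahead}
Let $d\geq d_0$, and let $a'$ be any function of the walk with
$a_*\leq a'\leq a_1$. For all $n\geq1$ and $0\leq a\leq\sigma$, the fraction of
$n$-step walks with $a'=a$ is $p_n^{(a)}(1+O(1/d))$. In particular, the fraction
of walks that cannot be continued for ever satisfies (\ref{trapped}).
\end{theorem}

\begin{proof}
Reverse the walk again. Let $K=q-a_1$ be the number of sites of $N$ that it
visits, and $K'=q-a_*$ the number of half-lines $\{ru:r\geq1\}$, $u\in N$, that
it visits. We first show that
\begin{equation}
\mathrm{Prob}(K<K'=k)\leq CM_k/q\;.
\label{rays}
\end{equation}

Let $W(x,x')$ be the total weight of the self-avoiding walks from $x$ to $x'$
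that avoid the origin. For distinct $u,v\in N$ and $r\geq2$,
\begin{gather*}
W(u,v)\leq z^2(1+C/q)\;,\\
\sum_{s\geq2}W(u,sv)\leq Cz^2/q\;,\qquad\sum_{s\geq1}W(ru,sv)\leq Cz^2/q\;.
\end{gather*}
Indeed, the displacements in each sum are distinct and lie in one coordinate
plane. Walks of six or more steps therefore contribute $O(q^{-3})$, by
Lemma~\ref{estimates}(iii). By (\ref{few}) the same is true of the shorter walks,
except for at most one two-step walk from $u$ to $v$.

Cut a walk with $K'=k$ at its first visit to each half-line. The cuts are at
sites $r_1u_1,\ldots,r_ku_k$, where $(u_i)\in U_k$ and $r_1=1$. If $K<k$, then
$r_i\geq2$ for some $i\geq2$. Fix this $i$ and the sequence $(u_1,\ldots,u_k)$,
and sum the product of the weights $W$ successively over $r_k,\ldots,r_2$. Every
sum is at most $z^2(1+C/q)$. The passage into $r_iu_i$ costs at most $Cz^2/q$,
and so does the passage out of it if $i<k$. By Lemma~\ref{estimates}(i), the
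probability in (\ref{rays}) is at most
$$C\,|U_k|\,z^{2k-1}(1+C/q)^k\bigl(kq^{-2}+q^{-1}\bigr)\leq CM_k/q\;.$$

Now put $k=q-a$. If exactly one of $a'$ and $a_1$ equals $a$, then $K<K'$ and
$K'\geq k$. Since $M_{l+1}/M_l\leq1/\sigma$, summing (\ref{rays}) shows that this
event has probability at most $CM_k/q$. For $n\geq2k-1$ this is
$O(p_n^{(a)}/d)$, by Theorem~\ref{main}. For $n<2k-1$ the event is empty, because
distinct half-lines are at distance at least two.
\end{proof}

\paragraph{Bounds in low dimensions}
We turn to the dimensions in which Proposition~\ref{lace} is not available. The
trivial bound $\langle a\rangle_n\leq\sigma$ and (\ref{kesten}) place all limit
points of $\langle a\rangle_n/\mu$ in $[\mu/\sigma,\sigma/\mu]$. We know of no
narrower window in the literature for $d\leq4$. Its width is of first order in
$\sigma-\mu$, and using both ends of the walk reduces this to second order.

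\begin{theorem}
\label{mean}
For every $d\geq2$, with $\delta=(\sigma-\mu)^2/(2\sigma\mu)$,
$$\frac{\mu}{1+\delta}\leq\liminf_{n\to\infty}\langle a\rangle_n
\leq\limsup_{n\to\infty}\langle a\rangle_n\leq\mu(1+\delta)\;.$$
\end{theorem}

The combination of counts in the proof is the one in Sykes' counting theorem
\cite{sykes1961}. We also use the theorem of Duminil-Copin, Glazman, Hammond and
Manolescu \cite[Theorem 1.1]{dghm2016}: for $d\geq2$, $\varepsilon>0$ and large
$n$, at most $n^{-1/4+\varepsilon}c_n$ walks of length $n$ end next to the origin.

\begin{proof}
Let $A$ and $B$ be the atmospheres at the two ends of an $n$-step walk. Summed
over all walks, each gives $c_{n+1}$. Choosing a free neighbour at each end
produces an $(n+2)$-step walk unless the two choices coincide. Hence
$\sum_\omega AB=c_{n+2}+r_n$, where $r_n$ counts the coinciding choices.
Appending the common site identifies each of these with a different
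$(n+1)$-step walk that ends next to the origin. So
$r_n=o(c_{n+1})=o(c_n)$. Since $A,B\leq\sigma$,
$$0\leq\sum_\omega(\sigma-A)(\sigma-B)
=\sigma^2c_n-2\sigma c_{n+1}+c_{n+2}+r_n\;.$$
Divide by $2\sigma c_n$ and use (\ref{kesten}) to obtain
$$\limsup_{n\to\infty}\langle a\rangle_n\leq\frac{\sigma^2+\mu^2}{2\sigma}
=\mu(1+\delta)\;.$$
The lower bound follows because
$\langle a\rangle_n\langle a\rangle_{n+1}\to\mu^2$.
\end{proof}

Since $\delta$ is decreasing in $\mu$, the rigorous lower bounds on $\mu$ of
Jensen \cite{jensen2004} and of Hara, Slade and Sokal \cite{hara1993} give the
following values.
\begin{center}
\begin{tabular}{c|c|c|c}
$d$ & lower bound on $\mu$ & bound on $\sigma/\mu-1$ & bound on $\delta$\\
\hline
2 & 2.625622 & 0.143 & 0.0089\\
3 & 4.572140 & 0.094 & 0.0041\\
4 & 6.742945 & 0.039 & 0.0007
\end{tabular}
\end{center}
The window is thus narrower by factors of about $16$, $23$ and $55$.

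On the square lattice we also have $\mu\leq2.679193$ \cite{ponitz2000}, and
$\langle a\rangle_n-2\leq p_n^{(3)}\leq\langle a\rangle_n/3$. For all large $n$,
therefore,
$$2.602<\langle a\rangle_n<2.697\;,\qquad0.602<p_n^{(3)}<0.899\;.$$
For comparison, the Monte Carlo estimate in \cite{owczarek2008} for the limit of
$p_n^{(3)}$ is $0.71114(3)$.

The proof also shows that
$\mathrm{Cov}(A,B)=\mu^2-\langle a\rangle_n^2+o(1)$. Convergence of the mean
atmosphere is therefore equivalent to the two ends having asymptotically
uncorrelated atmospheres. For $d\leq4$ this remains to be proved.

\begin{thebibliography}{99}

\bibitem{rechnitzer2002}
A.~Rechnitzer and E.~J. Janse van Rensburg, Canonical Monte Carlo determination
of the connective constant of self-avoiding walks, \emph{J. Phys. A} \textbf{35}
(2002) L605.

\bibitem{owczarek2008}
A.~L. Owczarek and T.~Prellberg, Scaling of the atmosphere of self-avoiding
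walks, \emph{J. Phys. A} \textbf{41} (2008) 375004; arXiv:0806.1250.

\bibitem{madras1988}
N.~Madras, End patterns of self-avoiding walks, \emph{J. Stat. Phys.}
\textbf{53} (1988) 689.

\bibitem{madras1993}
N.~Madras and G.~Slade, \emph{The Self-Avoiding Walk}, Birkh\"auser, Boston,
1993.

\bibitem{lawler1989}
G.~F. Lawler, The infinite self-avoiding walk in high dimensions,
\emph{Ann. Probab.} \textbf{17} (1989) 1367.

\bibitem{hara1992}
T.~Hara and G.~Slade, Self-avoiding walk in five or more dimensions. I. The
critical behaviour, \emph{Commun. Math. Phys.} \textbf{147} (1992) 101.

\bibitem{markering2024}
M.~Markering, Two-sided infinite self-avoiding walk in high dimensions,
arXiv:2410.01507.

\bibitem{kesten1963}
H.~Kesten, On the number of self-avoiding walks, \emph{J. Math. Phys.}
\textbf{4} (1963) 960.

\bibitem{lu2026}
Z.~Lu, Counting and displacement of square-lattice self-avoiding walks,
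arXiv:2612.12470.

\bibitem{grimmett2014}
G.~R. Grimmett, A.~E. Holroyd and Y.~Peres, Extendable self-avoiding walks,
\emph{Ann. Inst. Henri Poincar\'e D} \textbf{1} (2014) 61.

\bibitem{hhs2008}
M.~Heydenreich, R.~van der Hofstad and A.~Sakai, Mean-field behavior for long-
and finite range Ising model, percolation and self-avoiding walk,
\emph{J. Stat. Phys.} \textbf{132} (2008) 1001; arXiv:0712.0312.

\bibitem{hutchcroft2019}
T.~Hutchcroft, Self-avoiding walk on nonunimodular transitive graphs,
\emph{Ann. Probab.} \textbf{47} (2019) 2801.

\bibitem{sykes1961}
M.~F. Sykes, Some counting theorems in the theory of the Ising model and the
excluded volume problem, \emph{J. Math. Phys.} \textbf{2} (1961) 52.

\bibitem{dghm2016}
H.~Duminil-Copin, A.~Glazman, A.~Hammond and I.~Manolescu, On the probability
that self-avoiding walk ends at a given point, \emph{Ann. Probab.} \textbf{44}
(2016) 955.

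\bibitem{jensen2004}
I.~Jensen, Improved lower bounds on the connective constants for two-dimensional
self-avoiding walks, \emph{J. Phys. A} \textbf{37} (2004) 11521.

\bibitem{hara1993}
T.~Hara, G.~Slade and A.~D. Sokal, New lower bounds on the self-avoiding-walk
connective constant, \emph{J. Stat. Phys.} \textbf{72} (1993) 479.

\bibitem{ponitz2000}
A.~P\"onitz and P.~Tittmann, Improved upper bounds for self-avoiding walks in
$\mathbb Z^d$, \emph{Electron. J. Combin.} \textbf{7} (2000) R21.

\end{thebibliography}

\end{document}
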